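\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Maj}{\mathfrak{M}}
\newcommand{\Hdim}{\dim_{\mathcal H}}

\title{Largest gaps between the values of a shifted quadratic form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $\alpha\in\R^d$, the numbers $|m-\alpha|^2$, $m\in\Z^d$, have mean spacing of order $X^{1-d/2}$ near $X$. For almost every $\alpha$ the largest gap is expected to have the same exponent, whereas mean square estimates give only $X^{1-d/4+\varepsilon}$. For $d\geq5$ we prove the bound $X^{1-d/2+\eta_d+\varepsilon}$, where $\eta_d\leq1$ and $\eta_d=O(\log d/d)$. This determines the exponent up to an additive error that tends to zero with the dimension. The result extends to all rational quadratic forms, definite or indefinite.
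\end{abstract}

\maketitle

\section{Introduction and Main results}

How far apart can consecutive values of a positive definite quadratic form at integer points be? The conjecture of Davenport and Lewis \cite{DL72}, that the gaps tend to zero for irrational forms in $d\geq5$ variables, was proved by Bentkus and G\"otze \cite{BG99} for $d\geq9$ and by G\"otze \cite{Go04} for $d\geq 5$. Quantitative versions are due to Buterus, G\"otze, Hille and Margulis \cite{BGHM22}. The true size of the gaps is a much more delicate matter, even for generic parameters.

We study this question for a fixed form and a generic shift. The basic example is the sequence $|m-\alpha|^2$, $m\in\Z^d$. It lists the squared distances from $\alpha$ to the integer lattice and, up to a constant factor, the eigenvalues of a flat torus with Aharonov--Bohm flux $\alpha$. Let $G_\alpha(X)$ be the length of the longest open subinterval of $[X,2X]$ containing no term of the sequence. There are $O(X^{d/2})$ terms below $2X$, so for every $\alpha$
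\begin{equation}\label{eq:pigeon}
G_\alpha(X)\gtrsim X^{1-d/2}.
\end{equation}
The Poisson model of Berry and Tabor \cite{BT77} predicts that $G_\alpha(X)=X^{1-d/2+o(1)}$ for almost every $\alpha$.

The second order statistics of the sequence are well understood, through the work of Kendall \cite{Ke48}, Bleher and Bourgain \cite{BB96} and Marklof \cite{Ma02}, but they say little about the largest gap. A given interval of length $\delta$ is empty for a set of shifts of measure $O(X^{1-d/2}\delta^{-1})$, and there are $X/\delta$ intervals to consider. This yields $G_\alpha(X)\lesssim X^{1-d/4+\varepsilon}$ almost everywhere, and we know of no better bound in the literature. Even the conjecturally optimal remainder $X^{(d-1)/4+\varepsilon}$ in the lattice point problem would lower that exponent only by $1/4$. Our first result reaches the predicted exponent up to a small additive error.

\begin{thm}\label{thm:basic}
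For every $d\geq5$ there is an explicit $\eta_d\in(0,1]$, with $\eta_d=O(\log d/d)$, such that for almost every $\alpha\in\R^d$ and every $\varepsilon>0$,
\[
X^{1-d/2}\lesssim G_\alpha(X)\lesssim_{\alpha,\varepsilon}X^{1-d/2+\eta_d+\varepsilon},\qquad X\geq2 .
\]
\end{thm}

The value we obtain is
\begin{equation}\label{eq:eta}
\eta_d=\min\Big\{1,\ \min_{1\leq r<d/2-2}\eta_{d,r}\Big\},\qquad
\eta_{d,r}=\frac{r+1+(d+1)(d+2)2^{-r-1}}{d-r},
\end{equation}
where $r$ is an integer. For instance, $\eta_{16}<1$, $\eta_{100}<0.17$ and $\eta_{1000}<0.022$. Taking $r=\lceil2\log_2d\rceil$ shows that $\eta_d\leq(2+o(1))(\log_2d)/d$. We do not prove the full prediction, which is that $\eta_d$ can be replaced by $0$ in each fixed dimension.

Nothing in the proof is special to sums of squares. From now on
\[
Q(x)=x\cdot Mx,
\]
where $M$ is a symmetric integer matrix with $\det M\neq0$, and $Q$ is positive definite or indefinite. Every nondegenerate rational form is a multiple of such a form. Put $I=[1,8]$ in the definite case and $I=[-8,8]$ in the indefinite case. With a sufficiently large constant $C_0=C_0(Q)$, let $\mathcal E(R,\delta)$ be the set of $\alpha\in\T^d$ for which there is a $\xi\in R^2I$ with
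\[
|Q(m-\alpha)-\xi|>\delta\quad\text{for all }m\in\Z^d\text{ such that }|m-\alpha|\leq C_0R .
\]
Our main theorem bounds the measure of this open set.

\begin{thm}\label{thm:main}
Let $d\geq5$ and let $R\geq2$ be an integer.
\begin{enumerate}
\item[(a)] If $R^{-d}\leq\delta\leq1$, then $|\mathcal E(R,\delta)|\lesssim R^{4-d}\delta^{-1}\log R$.
\item[(b)] Let $1\leq r<d/2-2$ be an integer and $0<\kappa<d-2-2\eta_{d,r}$. Then there is a $c>0$ such that $|\mathcal E(R,R^{-\kappa})|\lesssim R^{-c}$.
\end{enumerate}
\end{thm}

Applying the Borel--Cantelli lemma along powers of two gives the following corollary. Together with \eqref{eq:pigeon}, it contains Theorem \ref{thm:basic}.

\begin{cor}\label{cor:general}
Let $d\geq5$ and $\varepsilon>0$. For almost every $\alpha$ and all $X\geq X_0(\alpha,\varepsilon)$, the inequalities
\[
|Q(m-\alpha)-\xi|\leq X^{1-d/2+\eta_d+\varepsilon},\qquad |m-\alpha|\leq C_0X^{1/2}
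\]
have a solution $m\in\Z^d$ for every $\xi\in[X,2X]$. If $Q$ is indefinite, they have a solution for every $\xi\in[-2X,2X]$.
\end{cor}

For indefinite forms this is an effective inhomogeneous Oppenheim theorem which is uniform in the target $\xi$. Fixed forms with generic shifts were studied by Ghosh, Kelmer and Yu \cite{GKY23}, and generic forms by Bourgain \cite{Bo16} and by Kelmer and Yu \cite{KY20}, among others. The uniform statements we know of in this subject are obtained by summing a mean square estimate over the targets, and so suffer the loss described above.

Two ideas replace that summation. The first is that $Q(m-\alpha)$ is a \emph{linear} function of $m$ modulo $1$. The condition on the fractional part therefore confines $m$ to a translate of a Bohr set, and one step of Weyl differencing removes the dependence on the translate. Differencing of quadratic phases on Bohr sets is familiar from the work of Green and Tao \cite{GT08}. Here it is followed by an average over $\alpha$, and it proves part (a) of Theorem \ref{thm:main}.

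The second idea gives part (b). We average over a progression generated by $d$ vectors of the Bohr set. The first $d-r$ generators leave a sparse set of bad translates. Each of the remaining $r$ generators roughly squares the density of this set, so that it is empty after $O(\log d)$ steps. The squaring device is due to Alon, Dietzfelbinger, Miltersen, Petrank and Tardos \cite{ADMPT99}, who used it for random linear maps over $\mathbb F_2$. A similar doubling occurs in Bourgain's theorem on $(n,k)$ Besicovitch sets \cite{Bo91}; see Dhar and Dvir \cite{DD22} for the link between linear hashing and Kakeya problems.

The first idea also counts the solutions. For positive definite $Q$, write
\[
\#\{m\in\Z^d: Q(m-\alpha)\leq X\}=\operatorname{vol}\{Q\leq X\}+E_\alpha(X).
\]

\begin{thm}\label{thm:shells}
Let $d\geq5$ and let $Q$ be positive definite. For almost every $\alpha$,
\[
|E_\alpha(X+\Delta)-E_\alpha(X)|\lesssim_\alpha X^{d/4}\Delta^{1/2}(\log X)^2
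\]
for all $X\geq4$ and $X^{-d/2}\leq\Delta\leq1$.
\end{thm}

The shell $X<Q(x-\alpha)\leq X+\Delta$ has volume comparable to $X^{d/2-1}\Delta$. Thus \emph{every} such shell with $\Delta\geq X^{2-d/2+\varepsilon}$ contains asymptotically as many lattice points as its volume.

Finally, we estimate the set of shifts with abnormally large gaps. Here $G_\alpha$ is defined using the values $Q(m-\alpha)$.

\begin{cor}\label{cor:dimension}
Let $d\geq5$, let $Q$ be positive definite and let $0<\gamma<d/2-2$. Then
\[
\frac{2\gamma(d+1)}{2\gamma+1}\leq
\Hdim\{\alpha: G_\alpha(X)\geq X^{-\gamma}\text{ for arbitrarily large }X\}
\leq\frac{2\gamma(d+1)+4}{2\gamma+1}.
\]
\end{cor}

Section \ref{sec:tools} fixes notation and collects four elementary lemmas. The two parts of Theorem \ref{thm:main} are proved in Sections \ref{sec:a} and \ref{sec:b}. Section \ref{sec:cor} contains the proofs of Theorem \ref{thm:shells} and Corollary \ref{cor:dimension}.

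\section{Tools and Notation}\label{sec:tools}

\subsection{The random shift}

We write $e(x)=e^{2\pi ix}$ and $\hat\psi(t)=\int\psi(p)e(-tp)\,dp$. The distance from $x$ to $\Z$ is $\|x\|$, and $\T$ is identified with $[-1/2,1/2)$. Implicit constants may depend on $Q$, on the cutoff functions and on fixed exponents.

Every point of $I+[-1/4,1/4]$ is the value of $Q$ at a point where $\nabla Q\neq0$. By compactness and scaling, there is a $C_1$ such that
\begin{equation}\label{eq:volume}
\operatorname{vol}\{|x|\leq C_1R: |Q(x)-\xi|\leq\delta/2\}\gtrsim R^{d-2}\delta
\end{equation}
for $R\geq2$, $0<\delta\leq1$ and $\xi\in R^2I+[-1,1]$. In the definite case we also require that $\{Q\leq10\}\subset B(0,C_1)$. Fix $w\in C_c^\infty(\R^d)$ with $0\leq w\leq1$ and $w=1$ on $B(0,C_1+\sqrt d)$. Choose $C_0$ so that $w$ is supported in $B(0,C_0-\sqrt d)$.

We take $\alpha$ uniformly distributed in the large cube $[0,R)^d$. Since $R$ is an integer, the probability that $\alpha\in\mathcal E(R,\delta)$ modulo $\Z^d$ equals $|\mathcal E(R,\delta)|$. Put
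\[
\beta=-2M\alpha,\qquad P(x)=Q(x)+\beta\cdot x=Q(x-\alpha)-Q(\alpha).
\]
We use three facts about $\beta$: it satisfies $|\beta|\lesssim R$, its density is $O(R^{-d})$, and it is uniformly distributed modulo $\Z^d$.

\subsection{Exponential sums}

Define
\[
\theta(t)=\sum_{m\in\Z^d}w(m/R)e(tP(m)),\qquad
\theta_\infty(t)=\int_{\R^d}w(x/R)e(tP(x))\,dx .
\]

\begin{lem}\label{lem:theta}
We have $|\theta_\infty(t)|\lesssim|t|^{-d/2}$. Moreover, $\E|\theta(t)-\theta_\infty(t)|^2\lesssim R^d$ for all $t$, and $\E|\theta(t)|^2\lesssim R^d$ for $|t|\geq1/2$.
\end{lem}

\begin{proof}
The Fourier transform of $e(tQ)$ has constant modulus $|\det(2tM)|^{-1/2}$, so $|\theta_\infty(t)|\lesssim|t|^{-d/2}\|\hat w\|_1$.

Let $c_0>0$ be small. If $|t|\leq c_0/R$, then the function $y\mapsto tP(Ry)/R$ has gradient at most $1/2$ and bounded second derivatives on the support of $w$. Poisson summation and integration by parts give
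\[
|\theta(t)-\theta_\infty(t)|\lesssim R^d\sum_{k\in\Z^d\setminus\{0\}}(R|k|)^{-d-1}\lesssim1 .
\]
If $|t|>c_0/R$, then $t\beta$ has density $O((|t|R)^{-d})$ and lies in a union of $O((|t|R)^d)$ unit cubes. Since $\theta(t)$ is a trigonometric polynomial in $t\beta$ with $O(R^d)$ bounded coefficients, Parseval's identity gives $\E|\theta(t)|^2\lesssim R^d$. In this range we also have $|\theta_\infty(t)|^2\lesssim R^d$.
\end{proof}

If $W$ ranges over a bounded subset of $C_c^\infty(\R^d)$, Poisson summation also gives
\begin{equation}\label{eq:linear}
\Big|\sum_mW(m/R)e(u\cdot m)\Big|\lesssim F(u):=R^d\sum_{k\in\Z^d}(1+R|u-k|)^{-d-1},
\qquad\int_{\T^d}F\lesssim1 .
\end{equation}

The next lemma is a standard overlap estimate. We write $\gcd(h)$ for the greatest common divisor of the coordinates of $h$.

\begin{lem}\label{lem:overlap}
Let $h\in\Z^d\setminus\{0\}$, $k\in\Z\setminus\{0\}$ and $u\in\R^d$. Then
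\[
\E\big[\one_{\|\beta\cdot h\|\leq2\delta}\,F(u+k\beta)\big]\lesssim\delta+\frac{\gcd(h)}{|k|}.
\]
\end{lem}

\begin{proof}
The measure $F(u+k\beta)\,d\beta$ on $\T^d$ has mass $O(1)$ and is invariant under translation by $k^{-1}\Z^d$. These translations move $\beta\cdot h$ through a coset of a subgroup of $\T$ of order $N\geq|k|/\gcd(h)$. At most $4\delta N+1$ points of the coset lie in an arc of length $4\delta$. Averaging over the translations proves the lemma.
\end{proof}

\subsection{Rational approximation}

Define the height of $\tau\in\T$ by
\[
H(\tau)=\min_{q\geq1,\ a\in\Z}q\big(1+R^2|\tau-a/q|\big).
\]
If $H(\tau)\leq Y$, then $\|q\tau\|\leq Y/R^2$ for some $q\leq Y$. Hence
\begin{equation}\label{eq:arcs}
|\{\tau\in\T:H(\tau)\leq Y\}|\lesssim Y^2R^{-2}.
\end{equation}

\begin{lem}\label{lem:wiener}
For every $\tau\in\T$,
\[
\int_{\T^d}\Big|\sum_mw(m/R)e(\tau Q(m)+u\cdot m)\Big|\,du\lesssim H(\tau)^{d/2}.
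\]
\end{lem}

\begin{proof}
Write $\tau=a/q+\phi$, where $a,q$ realize the height. By Parseval and Cauchy--Schwarz on $(\Z/q\Z)^d$, the function $e(aQ(m)/q)$ is a linear combination of characters whose coefficients have $\ell^1$ norm at most $q^{d/2}$. For each character, Poisson summation bounds the resulting integral by $\|\hat W\|_{L^1(\R^d)}$, where $W=w\,e(R^2\phi Q)$. Put $\Lambda=1+R^2|\phi|$. Derivatives of $W$ of order $l$ are $O(\Lambda^l)$, so
\[
\|\hat W\|_1\leq\big\|(1+|\cdot|/\Lambda)^{-d}\big\|_2\,\big\|(1+|\cdot|/\Lambda)^d\,\hat W\big\|_2\lesssim\Lambda^{d/2}.\qedhere
\]
\end{proof}

For a positive integer $B$, let
\[
D_B(z)=\Big|\frac1B\sum_{k=1}^Be(kz)\Big|^2 .
\]
This function takes values in $[0,1]$. Its Fourier coefficients lie in $[0,1/B]$ and vanish for $|k|\geq B$.

\begin{lem}\label{lem:multiplier}
Let $B\leq R$ and $N\geq R^2/B$, and let $n$ be uniformly distributed in $\Z\cap[-N,N]$. Then, uniformly in $z\in\R$,
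\[
\E_n\,D_B(z+n\tau)\lesssim\frac1B+\frac1{H(\tau)} .
\]
\end{lem}

\begin{proof}
Since $D_B\geq0$, we may majorize the distribution of $n$ by a smooth bump at scale $N$. Expanding $D_B$ and using Poisson summation, we bound the left side by a constant times
\[
\frac1B\sum_{|k|<B}(1+N\|k\tau\|)^{-2}.
\]
By Dirichlet's theorem, $\tau=a/q+\phi$ with $(a,q)=1$, $q\leq2B$ and $|\phi|\leq1/(2qB)$. If $q\nmid k$, then $\|k\tau\|\geq\|ka/q\|/2$. These $k$ contribute $O((1+B/q)q^2N^{-2})=O(1)$ to the sum, because $N\geq B$. If $k=ql$, then $\|k\tau\|=q|\phi||l|$. These $k$ contribute
\[
\lesssim1+\min\Big\{\frac Bq,\frac1{Nq|\phi|}\Big\}
\lesssim1+\frac B{q(1+R^2|\phi|)}\leq1+\frac B{H(\tau)} .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}(a): Differencing on a Bohr set}\label{sec:a}

Let $\psi$ be a real smooth function supported in $[-1,1]$, and let $R^{-d}\leq\delta\leq1$. We compare
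\[
\mathcal N(\xi)=\sum_mw(m/R)\psi\Big(\frac{P(m)-\xi}\delta\Big)
\quad\text{with}\quad
\mathcal N_\infty(\xi)=\int w(x/R)\psi\Big(\frac{P(x)-\xi}\delta\Big)dx .
\]
Introduce a new variable $n=Q(m)$ and detect this equation by an integral over $\T$. Thus $\mathcal N(\xi)=\int_\T U(\tau,\xi)\,d\tau$, where
\begin{equation}\label{eq:U}
U(\tau,\xi)=\sum_{m\in\Z^d}\sum_{n\in\Z}w(m/R)\,e(\tau(Q(m)-n))\,
\psi\Big(\frac{n+\beta\cdot m-\xi}\delta\Big).
\end{equation}
For fixed $\tau\in[-1/2,1/2)$, consider the $1$-periodic function
\[
g(p)=\sum_n\psi\Big(\frac{p+n}\delta\Big)e(-\tau(p+n))=\sum_{j\in\Z}c_je(jp),
\qquad c_j=\delta\,\hat\psi(\delta(j+\tau)).
\]
Since $Q(m)$ is an integer,
\[
U(\tau,\xi)=\sum_mw(m/R)e(\tau(P(m)-\xi))\,g(\beta\cdot m-\xi)
=\sum_jc_j\,e(-(j+\tau)\xi)\,\theta(j+\tau).
\]
Let $U_\infty$ be the last sum with $\theta_\infty$ in place of $\theta$. Fourier inversion gives $\mathcal N_\infty(\xi)=\int_\T U_\infty(\tau,\xi)\,d\tau$.

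The point of the following estimate is that the supremum over $\xi$ is inside the expectation.

\begin{prop}\label{prop:sup}
Uniformly in $\tau\in\T$,
\[
\E\sup_{\xi\in\R}|U(\tau,\xi)-U_\infty(\tau,\xi)|^2\lesssim R^d\delta\log R .
\]
\end{prop}

\begin{proof}
Put $a_k=\delta(1+\delta|k|)^{-2}$, so that
\begin{equation}\label{eq:ak}
\sum_ka_k\lesssim1,\qquad\sum_ka_k^2\lesssim\delta,\qquad
\sum_{k\neq0}\frac{a_k}{|k|}\lesssim\delta\log R .
\end{equation}
A periodic function which vanishes unless $\|p\|\leq\delta$, and whose derivatives of order $l\leq2$ are $O(\delta^{-l})$, has Fourier coefficients $O(a_k)$. This applies to $g$ and to the product of $\bar g$ with any translate of $g$.

By Lemma \ref{lem:theta}, the modulus of the term $j=0$ of $U-U_\infty$ has mean square $O(\delta^2R^d)$, and the terms $j\neq0$ of $U_\infty$ add up to $O(\delta)$. Both bounds are independent of $\xi$. It remains to treat
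\[
U^\sharp(\xi)=\sum_{j\neq0}c_je(-(j+\tau)\xi)\theta(j+\tau)
=\sum_mw(m/R)e(\tau(P(m)-\xi))\,g^\sharp(\beta\cdot m-\xi),
\]
where $g^\sharp=g-c_0$.

For $h\in\Z^d$ put
\[
W_h(y)=w(y+h/R)w(y),\qquad g_h(p)=g^\sharp(p+\beta\cdot h)\overline{g^\sharp(p)} .
\]
The functions $W_h$ vanish unless $|h|\lesssim R$, and they form a bounded subset of $C_c^\infty$. Expand $|U^\sharp|^2$, use $P(m+h)-P(m)=2Mh\cdot m+P(h)$, and then expand $g_h$ in a Fourier series. This gives $|U^\sharp(\xi)|^2=\sum_kA_ke(-k\xi)$, where
\begin{equation}\label{eq:Ak}
A_k=\sum_he(\tau P(h))\,\hat g_h(k)\sum_mW_h(m/R)\,e\big((2\tau Mh+k\beta)\cdot m\big).
\end{equation}
In particular, $\sup_\xi|U^\sharp(\xi)|^2\leq\sum_k|A_k|$.

The coefficient $A_0$ is the mean of $|U^\sharp|^2$ over a period. By Parseval, Lemma \ref{lem:theta} and \eqref{eq:ak},
\[
\E A_0=\sum_{j\neq0}|c_j|^2\,\E|\theta(j+\tau)|^2\lesssim R^d\delta .
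\]
Now let $k\neq0$. From
\[
g_h=g(\cdot+\beta\cdot h)\bar g-c_0\bar g-\bar c_0\,g(\cdot+\beta\cdot h)+|c_0|^2
\]
and the support property of $g$, we get
\[
|\hat g_h(k)|\lesssim a_k\big(\one_{\|\beta\cdot h\|\leq2\delta}+\delta\big).
\]
Bound the inner sum in \eqref{eq:Ak} by \eqref{eq:linear}, and note that $\E F(2\tau Mh+k\beta)\lesssim1$. Applying Lemma \ref{lem:overlap} to the terms $h\neq0$, we obtain
\[
\E|A_k|\lesssim a_k\Big(1+\sum_{0<|h|\lesssim R}\Big(\delta+\frac{\gcd(h)}{|k|}\Big)\Big)
\lesssim a_k\Big(R^d\delta+\frac{R^d}{|k|}\Big).
\]
Here we used $R^d\delta\geq1$ and $\sum_{0<|h|\lesssim R}\gcd(h)\lesssim\sum_{l\geq1}l(R/l)^d\lesssim R^d$. Summing over $k$ with the help of \eqref{eq:ak} finishes the proof.
\end{proof}

Integrating in $\tau$, we conclude that
\begin{equation}\label{eq:maxvar}
\E\sup_{\xi\in\R}|\mathcal N(\xi)-\mathcal N_\infty(\xi)|^2\lesssim R^d\delta\log R .
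\end{equation}
For the rest of this section and the next, take $0\leq\psi\leq1$ with $\psi=1$ on $[-1/2,1/2]$. By \eqref{eq:volume},
\begin{equation}\label{eq:main-term}
\mathcal N_\infty(\xi)\geq c_*R^{d-2}\delta\qquad\text{whenever }\xi+Q(\alpha)\in R^2I+[-1,1],
\end{equation}
with $c_*=c_*(Q)>0$. If $\alpha\in\mathcal E(R,\delta)$, then $\mathcal N$ vanishes at some such $\xi$. Chebyshev's inequality and \eqref{eq:maxvar} give
\[
|\mathcal E(R,\delta)|\lesssim\frac{R^d\delta\log R}{(R^{d-2}\delta)^2},
\]
which is Theorem \ref{thm:main}(a).

\section{Proof of Theorem \ref{thm:main}(b): Random progressions}\label{sec:b}

\subsection{Parameters and decomposition}

Put $s=d-r$, so that $s>d/2+2$, and put $b_0=(2+(d+2)2^{-r})/s$. By \eqref{eq:eta} we have $(d+1)b_0=2+2\eta_{d,r}<d-\kappa$. We may therefore fix $b\in(b_0,1)$ with
\begin{equation}\label{eq:b}
2^r(bs-2)>d+2,\qquad(d+1)b<d-\kappa .
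\end{equation}
Let $\rho>0$ be small in terms of $d,r,b,\kappa$, and let $R$ be large. Set
\[
\delta=\tfrac12R^{-\kappa},\qquad B=\lceil R^b\rceil,\qquad K=\lceil R^{2\rho}\rceil\leq B .
\]
The major arcs are $\Maj=\{\tau\in\T:H(\tau)\leq B\}$.

We work on $\Z^{d+1}$, with the Fourier transform $\hat f(u,\tau)=\sum_{m,n}f(m,n)e(u\cdot m+\tau n)$. Define
\[
S(m,n)=w(m/R)\one_{n=Q(m)},\qquad
S_1(m,n)=w(m/R)\int_\Maj e(\tau(Q(m)-n))\,d\tau ,
\]
and $S_2=S-S_1$. Then $\hat S_1=\hat S\,\one_\Maj(\tau)$, and all three functions vanish unless $|m|\lesssim R$.

\subsection{Averaging over a random progression}

The shift $\alpha$ plays no role in this subsection. Let $L_i=R/B$ for $1\leq i\leq s$ and $L_i=R/K$ for $s<i\leq d$. With a large constant $C_2=C_2(Q)$, put
\[
\mathcal V_i=\{(h,n)\in\Z^d\times\Z:|h|_\infty\leq L_i,\ |n|\leq C_2RL_i\},
\qquad\#\mathcal V_i\asymp RL_i^{d+1}.
\]
To a tuple $V=(v_1,\dots,v_d)\in\prod_i\mathcal V_i$ we attach probability measures $\mu_1,\dots,\mu_d$ on $\Z^{d+1}$. For $i\leq s$, $\mu_i$ is the distribution of $(k-k')v_i$, where $k,k'$ are independent and uniform in $\{1,\dots,B\}$. For $i>s$, it is the distribution of $kv_i$, where $k$ is uniform in $\{1,\dots,K\}$. Let $\mu_V=\mu_1*\dots*\mu_d$. We call $V$ \emph{good} if
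\begin{equation}\label{eq:good}
\mu_V*S_2\geq-(r+1)R^{-2-\rho}\qquad\text{at every point of }\Z^{d+1}.
\end{equation}

\begin{prop}\label{prop:good}
The proportion of tuples $V$ which are not good is $O(R^{-\rho})$.
\end{prop}

\begin{proof}
Choose the $v_i$ independently and uniformly, and let $\nu=\mu_1*\dots*\mu_s$.

\textbf{Step 1: the first $s$ generators.}
For $i\leq s$ we have $\hat\mu_i(u,\tau)=D_B((u,\tau)\cdot v_i)$. Apply Lemma \ref{lem:multiplier} to the last coordinate of $v_i$. By independence,
\[
\E_V\,\hat\nu(u,\tau)^2\leq\E_V\,\hat\nu(u,\tau)\lesssim\Big(\frac1B+\frac1{H(\tau)}\Big)^s .
\]
Off $\Maj$ the right side is $O(B^{-s})$, so Parseval's identity gives
\[
\E_V\|\nu*S_2\|_2^2\lesssim B^{-s}\|S\|_2^2\lesssim R^dB^{-s}.
\]
On $\Maj$ it is $O(H(\tau)^{-s})$. Fourier inversion, Lemma \ref{lem:wiener} and \eqref{eq:arcs} give
\[
\E_V\|\nu*S_1\|_\infty\lesssim\int_\Maj H(\tau)^{d/2-s}\,d\tau\lesssim R^{-2},
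\]
because $s-d/2>2$. By Markov's inequality, outside an event of probability $O(R^{-\rho})$ we have
\[
\|\nu*S_2\|_2^2\leq R^{d+\rho}B^{-s},\qquad\|\nu*S_1\|_\infty\leq R^{-2+\rho}.
\]
The set $\mathcal B_0=\{|\nu*S_2|>R^{-2-\rho}\}$ then satisfies
\begin{equation}\label{eq:B0}
R^{-d-2}\,\#\mathcal B_0\leq R^{2+3\rho-bs}.
\end{equation}
Since $S\geq0$, we have $\nu*S_2\geq-\nu*S_1$ everywhere. Therefore
\begin{equation}\label{eq:onesided}
\nu*S_2\geq-R^{-2-\rho}-R^{-2+\rho}\one_{\mathcal B_0}.
\end{equation}

\textbf{Step 2: the last $r$ generators.}
For $1\leq i\leq r$, define
\[
\mathcal B_i=\{x\in\Z^{d+1}:x-kv_{s+i}\in\mathcal B_{i-1}\text{ for at least two }k\in\{1,\dots,K\}\}.
\]
The set $\mathcal B_{i-1}$ depends only on $v_1,\dots,v_{s+i-1}$. For $k\neq k'$ the map $(x,v)\mapsto(x-kv,x-k'v)$ is injective. Averaging over $v_{s+i}$ alone, we thus obtain
\[
\E_{v_{s+i}}\#\mathcal B_i\leq\frac{K^2(\#\mathcal B_{i-1})^2}{\#\mathcal V_{s+i}}
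\lesssim K^{d+3}R^{-d-2}(\#\mathcal B_{i-1})^2 .
\]
Put $p_i=R^{-d-2}\#\mathcal B_i$ and $\Lambda=R^{(2d+7)\rho}$. Outside a further event of probability $O(R^{-\rho})$, we have $\Lambda p_i\leq(\Lambda p_{i-1})^2$ for all $i\leq r$. By \eqref{eq:B0} and \eqref{eq:b},
\[
p_r\leq(\Lambda p_0)^{2^r}\leq R^{-2^r(bs-2-(2d+10)\rho)}<R^{-d-2},
\]
provided that $\rho$ is small. Hence $\mathcal B_r$ is empty.

By definition, $\mu_{s+i}*\one_{\mathcal B_{i-1}}\leq K^{-1}+\one_{\mathcal B_i}$. Iterating this inequality gives
\[
\mu_{s+1}*\dots*\mu_d*\one_{\mathcal B_0}\leq r/K .
\]
Now convolve \eqref{eq:onesided} with $\mu_{s+1}*\dots*\mu_d$ and use $K\geq R^{2\rho}$. This yields \eqref{eq:good}.
\end{proof}

\subsection{Passing from random progressions to a random shift}

Define the linear form $\lambda(m,n)=n+\beta\cdot m$. We need a good tuple on which $\lambda$ almost vanishes. Put
\[
\epsilon=\frac\rho{2d},\qquad\delta_i=R^\epsilon L_i^{-d}.
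\]
Since $b<1$ and $\rho$ is small, each $\delta_i$ tends to $0$ as $R\to\infty$.

\begin{prop}\label{prop:transfer}
With probability $1-O(R^{-\epsilon})$ in $\alpha$, there is a good tuple $V$ such that $|\lambda(v_i)|\leq\delta_i$ for $1\leq i\leq d$.
\end{prop}

\begin{proof}
Write $v_i=(h_i,n_i)$. Say that $V\in\prod_i\mathcal V_i$ is \emph{adapted} to $\beta$ if
\[
|\det(h_1,\dots,h_d)|\geq4^{-d}\prod_iL_i
\qquad\text{and}\qquad
|n_i+\beta\cdot h_i|\leq\delta_i\quad\text{for all }i .
\]

We first show that an adapted tuple is likely to exist. Let $\mathcal H_i$ be the set of primitive $h\in\Z^d$ with $|h-\frac12L_ie_i|_\infty\leq L_i/(4d)$, where $e_i$ is the $i$th coordinate vector. By M\"obius inversion, $\#\mathcal H_i\asymp L_i^d$. Distinct elements of $\mathcal H_i$ are linearly independent, so the variables $\beta\cdot h\bmod1$, $h\in\mathcal H_i$, are uniform and pairwise independent. The expected number of $h\in\mathcal H_i$ with $\|\beta\cdot h\|\leq\delta_i$ is comparable to $R^\epsilon$. By Chebyshev's inequality, with probability $1-O(R^{-\epsilon})$ there is such a vector $h_i$ for every $i$.

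Let $n_i$ be the integer nearest to $-\beta\cdot h_i$. Then $(h_i,n_i)\in\mathcal V_i$, since $|\beta|\lesssim R$ and $C_2$ is large. The matrix with rows $h_i/L_i$ differs from $\frac12\mathrm{Id}$ by a matrix with absolute row sums at most $1/4$. All its eigenvalues therefore have modulus at least $1/4$, and the tuple is adapted.

We next show that all adapted tuples are likely to be good. For a fixed $V$, the set of $\beta\in\R^d$ to which $V$ is adapted has volume $O(\prod_i\delta_i/L_i)$. The density of $\beta$ is $O(R^{-d})$. By Proposition \ref{prop:good}, the probability that some tuple is adapted but not good is
\[
\lesssim R^{-\rho}\prod_{i=1}^d\big(RL_i^{d+1}\big)\cdot R^{-d}\prod_{i=1}^d\frac{\delta_i}{L_i}
=R^{-\rho+d\epsilon}=R^{-\rho/2}.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

Let $V$ be as in Proposition \ref{prop:transfer}. For $z$ in the support of $\mu_V$, the first $d$ coordinates of $z$ are $O(R)$. Moreover, by \eqref{eq:b},
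\begin{equation}\label{eq:smallshift}
|\lambda(z)|\leq dB^{d+1}R^{\epsilon-d}\leq\delta
\end{equation}
if $\rho$ is small and $R$ is large. Put
\[
\omega_\xi(x)=\psi\Big(\frac{\lambda(x)-\xi}\delta\Big),\qquad
\langle\omega_\xi,f\rangle=\sum_{x\in\Z^{d+1}}\omega_\xi(x)f(x).
\]
All the sums below are finite, and
\begin{equation}\label{eq:shift}
\langle\omega_\xi,\mu_V*f\rangle=\sum_z\mu_V(z)\,\langle\omega_{\xi-\lambda(z)},f\rangle .
\end{equation}

\textbf{Major arcs.}
By \eqref{eq:U}, $\langle\omega_\xi,S_1\rangle=\int_\Maj U(\tau,\xi)\,d\tau$. Proposition \ref{prop:sup} and \eqref{eq:arcs} give
\[
\E\sup_\xi\int_\Maj|U-U_\infty|\,d\tau\lesssim B^2R^{-2}(R^d\delta\log R)^{1/2}
\lesssim R^{d-2}\delta\cdot B^{-1}\log R,
\]
where we used $R^d\delta\geq B^{d+1}\geq B^6$. Also, $\Maj$ contains the interval $|\tau|\leq(B-1)R^{-2}$. Hence, by Lemma \ref{lem:theta},
\[
\int_{\T\setminus\Maj}|U_\infty|\,d\tau\lesssim\delta\int_{|t|\geq(B-1)R^{-2}}|t|^{-d/2}\,dt
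\lesssim R^{d-2}\delta\cdot B^{1-d/2}.
\]
Thus, with probability $1-O(B^{-1}\log R)$,
\[
\sup_\xi|\langle\omega_\xi,S_1\rangle-\mathcal N_\infty(\xi)|\leq\tfrac12c_*R^{d-2}\delta .
\]
On this event, \eqref{eq:main-term}, \eqref{eq:smallshift} and \eqref{eq:shift} imply that
\begin{equation}\label{eq:majorfinal}
\langle\omega_\xi,\mu_V*S_1\rangle\geq\tfrac12c_*R^{d-2}\delta
\qquad\text{whenever }\xi+Q(\alpha)\in R^2I .
\end{equation}

\textbf{Minor arcs.}
The function $\mu_V*S_2$ vanishes unless $|m|\leq C_3R$, with $C_3$ independent of $V$. Any two points in the support of $\omega_\xi$ differ by a vector on which $|\lambda|\leq2\delta$. Therefore
\[
\sup_\xi\sum_{|m|\leq C_3R}\ \sum_n\omega_\xi(m,n)
\lesssim\#\{h\in\Z^d:|h|\leq2C_3R,\ \|\beta\cdot h\|\leq2\delta\}.
\]
The right side has expectation $O(R^d\delta)$, so it is at most $R^{d+\rho/2}\delta$ with probability $1-O(R^{-\rho/2})$. On this event, \eqref{eq:good} gives
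\begin{equation}\label{eq:minorfinal}
\langle\omega_\xi,\mu_V*S_2\rangle\geq-CR^{d-2-\rho/2}\delta\qquad\text{for every }\xi\in\R .
\end{equation}

We have discarded a set of shifts of probability $O(R^{-c})$, for some $c>0$. For any other $\alpha$, adding \eqref{eq:majorfinal} and \eqref{eq:minorfinal} shows that $\langle\omega_\xi,\mu_V*S\rangle>0$ whenever $\xi+Q(\alpha)\in R^2I$. By \eqref{eq:smallshift} and \eqref{eq:shift}, there is then an $m$ with $w(m/R)\neq0$ and
\[
|Q(m-\alpha)-(\xi+Q(\alpha))|=|P(m)-\xi|\leq2\delta=R^{-\kappa}.
\]
Since $|m-\alpha|\leq C_0R$, we conclude that $\alpha\notin\mathcal E(R,R^{-\kappa})$. This proves Theorem \ref{thm:main}(b).

To deduce Corollary \ref{cor:general}, let $0<\kappa<d-2-2\eta_d$. By part (a) if $\eta_d=1$, and by part (b) otherwise, $|\mathcal E(R,R^{-\kappa})|$ is summable over $R=2^i$. So almost every $\alpha$ lies in only finitely many of these sets. Given a large $X$, use the power of two $R$ with $R^2\leq X<4R^2$.

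\section{Proofs of Theorem \ref{thm:shells} and Corollary \ref{cor:dimension}}\label{sec:cor}

In this section $Q$ is positive definite and $R\geq2$ is a power of two.

\subsection{Lattice points in thin shells}

For a real smooth function $\psi$ supported in $[-1,1]$, put
\[
Z_\psi(R,\delta)=\sup_{\xi\leq5R^2}\Big|\sum_m\psi\Big(\frac{Q(m-\alpha)-\xi}\delta\Big)
-\int\psi\Big(\frac{Q(x)-\xi}\delta\Big)dx\Big| .
\]
This is a $\Z^d$-periodic function of $\alpha$. For $\alpha\in[0,R)^d$, we have $w(x/R)=1$ whenever $Q(x-\alpha)\leq10R^2$. So \eqref{eq:maxvar} gives $\int_{\T^d}Z_\psi(R,\delta)^2\,d\alpha\lesssim R^d\delta\log R$. Consequently the sum of $Z_\psi(R,\delta)^2/(R^d\delta\log^4R)$, over all $R$ and all dyadic $\delta\in[R^{-d},1]$, is integrable. For almost every $\alpha$ it follows that
\begin{equation}\label{eq:Z}
Z_\psi(R,\delta)\lesssim_{\alpha,\psi}(R^d\delta)^{1/2}\log^2R
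\end{equation}
for all these $R$ and $\delta$. We use \eqref{eq:Z} for three fixed functions $\psi$.

Let $\Phi\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[1,\infty)$. Define
\[
E^\delta(\xi)=\sum_m\Phi\Big(\frac{Q(m-\alpha)-\xi}\delta\Big)-\int\Phi\Big(\frac{Q(x)-\xi}\delta\Big)dx .
\]
For $\xi\in[R^2,5R^2]$ we have
\[
|E^\delta(\xi)-E^{\delta/2}(\xi)|\leq Z_{\Phi-\Phi(2\,\cdot)}(R,\delta),\qquad
|(E^\delta)'(\xi)|\leq\delta^{-1}Z_{\Phi'}(R,\delta).
\]
If $\chi\geq0$ is smooth, supported in $[-1,1]$ and equal to $1$ on $[-1/2,1/2]$, then also
\[
|E_\alpha(\xi)-E^\delta(\xi)|\leq Z_\chi(R,2\delta)+O(R^{d-2}\delta).
\]
Use the last inequality at $\delta=R^{-d}$ and sum the first over dyadic scales. By \eqref{eq:Z},
\[
|E_\alpha(\xi)-E^\delta(\xi)|\lesssim_\alpha(R^d\delta)^{1/2}\log^2R
\]
for all dyadic $\delta\in[R^{-d},1]$. Given $X$ and $\Delta$, choose $R$ with $R^2\leq X<4R^2$, and a dyadic $\delta\in[R^{-d},1]$ comparable to $\Delta$. Combining the last bound with the bound for $(E^\delta)'$ proves Theorem \ref{thm:shells}.

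\subsection{Exceptional shifts}

For the upper bound in Corollary \ref{cor:dimension}, let $\mathcal A_R\subset\T^d$ be the set of $\alpha$ such that $G_\alpha(X)\geq X^{-\gamma}$ for some $X\in[R^2,4R^2)$. Put $\delta=(4R^2)^{-\gamma}/8$. Moving $\alpha$ by at most $c\delta/R$, with $c$ small, changes each relevant value $Q(m-\alpha)$ by at most $\delta$. Hence the $c\delta/R$-neighborhood of $\mathcal A_R$ lies in $\mathcal E(R,\delta)$. By Theorem \ref{thm:main}(a), for large $R$ the set $\mathcal A_R$ can be covered by
\[
O\big((R/\delta)^dR^{4-d}\delta^{-1}\log R\big)=O\big(R^{2\gamma(d+1)+4}\log R\big)
\]
balls of radius $R^{-2\gamma-1}$. The exceptional shifts lie in infinitely many $\mathcal A_R$, and the upper bound follows.

For the lower bound we use Jarn\'ik's theorem \cite{Ja31}: if $\sigma>1+1/d$, then the set of $\alpha\in\R^d$ such that $|\alpha-a/q|\leq q^{-\sigma}$ for infinitely many $q\geq1$, with $a\in\Z^d$, has Hausdorff dimension $(d+1)/\sigma$. Take $\sigma>1+1/(2\gamma)$ and such an approximation with $q$ large. Every value $Q(m-a/q)$ lies in the progression $Q(a/q)+q^{-1}\Z$. If $X=cq^{2\sigma-2}$ with $c$ small, then every value $Q(m-\alpha)\leq2X$ is within $1/(4q)$ of this progression. Therefore $G_\alpha(X)\geq1/(2q)\geq X^{-\gamma}$. Letting $\sigma$ decrease to $1+1/(2\gamma)$ completes the proof.

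\end{document}
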